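# Weyl composition in large dimension: the optimal constant, regularity and loss of derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amour and Nourrigat bounded the Weyl composition of two symbols by a product $\prod_j(1+Kh\rho_j\delta_j)$. Their theorem uses six derivatives in each variable, assumes $h\rho_j\delta_j\le1$, and has an unspecified constant $K$. We prove that the best constant is $K=1$ and that four derivatives suffice for it. We also determine exactly how many derivatives are needed for a bound with some constant $K$, and this bound holds for all $h$. Finally, we reduce the loss of derivatives from six to one, which is optimal.

## 1. Known and new results

For $h>0$, the Weyl composition of symbols on $\mathbb R^{2n}$ is the oscillatory integral
$$A\#_hB(X)=(\pi h)^{-2n}\iint A(X+Y)B(X+Z)\,e^{\frac{2i}h(y\cdot\zeta-z\cdot\eta)}\,dY\,dZ,$$
where $X=(x,\xi)$, $Y=(y,\eta)$, $Z=(z,\zeta)$. Following [1], $S_m(M,\rho,\delta)$ is the set of complex functions $F$ with continuous derivatives satisfying
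$$|\partial_x^\alpha\partial_\xi^\beta F|\le M\rho^\alpha\delta^\beta\qquad\text{whenever all }\alpha_j,\beta_j\le m.\tag{1.1}$$
We allow $m=\infty$. We assume $\rho_j,\delta_j>0$; our upper bounds extend to zero values by a limit. Put
$$t_j=h\rho_j\delta_j,\qquad T=\sum_{j=1}^nt_j,\qquad M_K=MM'\prod_{j=1}^n(1+Kt_j).$$
The letters $c,C$ denote positive absolute constants.

### Previous results

**Theorem (Amour–Nourrigat [1, Theorem 1.2]).** *There is a universal $K$ with the following property. If $m\ge6$, all $t_j\le1$, $A\in S_m(M,\rho,\delta)$ and $B\in S_m(M',\rho,\delta)$, then $A\#_hB\in S_{m-6}(M_K,2\rho,2\delta)$.*

Amour, Lascar and Nourrigat [2, 3] extended composition to Wiener spaces, again with unspecified constants. The route in [2] combines an operator norm estimate using two derivatives with a Beals theorem using four.

Amour, Jager and Nourrigat [4, §4] summed the Moyal series for a class of analytic symbols. In $S_\infty$, that argument gives the bound $MM'e^T$.

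Sharp mapping properties on modulation spaces are known in fixed dimension [5]. To my knowledge, [1] has remained the best dimension-free estimate for finite $m$.

### New results

Let $\mathcal C_{m,m'}$ be the supremum of $\|A\#_hB\|_\infty$ over $A\in S_m(1,\rho,\delta)$ and $B\in S_{m'}(1,\rho,\delta)$. If an index is $0$, we restrict to smooth symbols with bounded derivatives. By (2.4) below, $\mathcal C_{m,m'}$ depends only on $(t_j)$ and is symmetric in $m,m'$.

**Theorem 1 (optimal constant).** *If all $t_j\le1$, then*
$$\frac{c}{(1+T)^3}\prod_j(1+\sin t_j)\ \le\ \mathcal C_{\infty,\infty}\ \le\ \mathcal C_{4,4}\ \le\ \prod_j(1+t_j).$$

No $K<1$ is admissible, even for analytic symbols and arbitrarily small $t_j$. To see this, take $t_j=t$ with $\sin t>Kt$ and let $n\to\infty$. Together with Theorem 3(iii), this shows that **the best constant in the theorem of Amour and Nourrigat is exactly $K=1$.**

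**Theorem 2 (optimal regularity).**

(a) *For all $t_j>0$,*
$$\prod_j\max\Big(1,\frac{t_j}{16\pi}\Big)\le\mathcal C_{\infty,\infty}\le\mathcal C_{1,2}\le\prod_j(1+6t_j),\qquad \mathcal C_{2,2}\le\exp\sum_j\big(t_j+2t_j^{3/2}\big).$$

(b) *If all $t_j\le1$, then*
$$\Big|\log\mathcal C_{1,1}-\frac2\pi\sum_jt_j\log\frac1{t_j}\Big|\le CT.$$

(c) *For all $t_j>0$, $\mathcal C_{0,\infty}=\infty$.*

Thus a bound $\mathcal C_{m,m'}\le\prod_j(1+Kt_j)$ holds with a universal $K$ **if and only if** $\min(m,m')\ge1$ and $\max(m,m')\ge2$.

**Theorem 3 (optimal loss).** *There is an absolute constant $K_*$ such that, for all $n$, $h>0$, $2\le m<\infty$, $A\in S_m(M,\rho,\delta)$ and $B\in S_m(M',\rho,\delta)$:*

(i) $A\#_hB\in S_{m-1}(M_{K_*},2\rho,2\delta)$;

(ii) $A\#_hB\in S_{m-2}(M_6,2\rho,2\delta)$;

(iii) $A\#_hB\in S_{m-4}(M_1,2\rho,2\delta)$ *if $m\ge4$ and all $t_j\le1$.*

*The loss of one derivative is unavoidable. For any fixed positive values of the parameters, $\partial_{x_1}^m(A\#_hB)(0)$ is unbounded over smooth symbols in these classes.*

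Section 6 also improves the remainder estimate of [1]. I do not claim that the constant $6$ is optimal. Nor do I decide whether the exact value $K=1$ persists for $m=2,3$ or for $t_j>1$.

### Method

The composition is a tensor product of $2n$ bilinear forms on functions of one variable. We factor each form through Hilbert spaces, because such estimates multiply under tensor products without loss. This principle is familiar from Grothendieck's theory [6].

We also borrow Hwang's integration by parts [7], the use of logarithmic coordinates in Pitt-type inequalities [8], the Kahane–Salem–Zygmund random construction [9], and the Rudin–Shapiro polynomials [10].

## 2. Reduction to one variable

We write $\|\cdot\|$ for the $L^2$ norm and $\|G\|_{H^1}^2=\|G\|^2+\|G'\|^2$. For $a:\mathbb R^d\to\mathbb C^\nu$, with the Euclidean norm on $\mathbb C^\nu$, put
$$\|a\|_{(m)}=\sup\{|\partial^\alpha a(s)|:\ s\in\mathbb R^d,\ \text{all }\alpha_l\le m\}.$$
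These derivatives are required to be continuous.

### 2.1. The basic form

For $\tau>0$ and $\check b(\beta)=\int e^{i\beta v}b(v)\,dv$, let
$$\Lambda(a,b)=\Lambda_\tau(a,b)=\frac1{2\pi\tau}\iint e^{isv/\tau}a(s)b(v)\,ds\,dv=\frac1{2\pi}\int a(\tau\beta)\check b(\beta)\,d\beta .$$
By Plancherel's theorem, this is a symmetric bilinear form on $L^2(\mathbb R)$ with
$$|\Lambda(a,b)|\le(2\pi\tau)^{-1/2}\|a\|\,\|b\|.\tag{2.1}$$
For $a,b\in C^1_c$, integration by parts gives $\Lambda(a,vb)=i\tau\Lambda(a',b)$. Using this once in each argument, we get, for any signs $\varepsilon,\varepsilon'$,
$$\Lambda(a,b)=-\tau^2\Lambda\Big((\partial+\varepsilon')\frac a{s+i\varepsilon\tau},\ \frac{b'+\varepsilon b}{v+i\varepsilon'\tau}\Big).\tag{2.2}$$

Let $\Lambda_{\boldsymbol\tau}=\Lambda_{\tau_1}\otimes\dots\otimes\Lambda_{\tau_d}$. Applying (2.2) in every variable gives $\Lambda_{\boldsymbol\tau}(a,b)=\Lambda_{\boldsymbol\tau}(Ua,Vb)$ for compactly supported $a,b$. Here $U,V$ are combinations of the $\partial^\alpha$, $\alpha\in\{0,1\}^d$, with coefficients in $L^2(\mathbb R^d)$.

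The right side makes sense whenever $\|a\|_{(1)},\|b\|_{(1)}<\infty$. By dominated convergence, it is continuous under bounded pointwise convergence of these derivatives. Inserting cutoffs $\chi(\cdot/k)$ shows that it is the usual oscillatory integral, that it factors on tensor products, and that
$$\Lambda_\tau(e^{i\alpha s},b)=b(-\tau\alpha).\tag{2.3}$$

Fix $X$ and set, coordinatewise,
$$a(s,s')=A(x+s/\rho,\ \xi+s'/\delta),\qquad b(v,v')=B(x-v'/\rho,\ \xi+v/\delta).$$
Condition (1.1) for $A$ becomes $\|a\|_{(m)}\le M$, and similarly for $B$. A change of variables gives
$$A\#_hB(X)=\Big(\bigotimes_{j=1}^n\Lambda_{\tau_j}\otimes\Lambda_{\tau_j}\Big)(a,b),\qquad\tau_j=t_j/2,\tag{2.4}$$
where $s_j$ is paired with $v_j$, and $s'_j$ with $v'_j$.

Let $\mathcal D_d$ be the algebraic tensor product of $d$ copies of $C_c^\infty(\mathbb R)$. Take $A\in S_m(M,\rho,\delta)$ with $1\le m<\infty$. Mollify it, multiply by $\chi(\cdot/k)$, and approximate by sums of products. This gives symbols $A_k\in\mathcal D_{2n}\cap S_m(M+o(1),\rho,\delta)$ whose derivatives in (1.1) converge locally uniformly to those of $A$. Do the same for $B$.

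By the continuity above, $A_k\#_hB_k(X_k)\to A\#_hB(X)$ whenever $X_k\to X$, so the compositions converge locally uniformly. If both symbols are in $S_m$, Leibniz's rule gives the same for derivatives of order at most $m-1$ in each variable. Hence **it suffices to prove all upper bounds for symbols in $\mathcal D_{2n}$.**

### 2.2. Tensorization

Let $P$ be a nonnegative Hermitian form on $\mathcal D_d$, and write $P(a)=P(a,a)$. For a vector function $a\in\mathcal D_d^\nu$, let $P(a)$ be the sum over its components. Put
$$[P]_m=\sup\{P(a):\ \nu\ge1,\ a\in\mathcal D_d^\nu,\ \|a\|_{(m)}\le1\}.$$
For a bilinear form $L$ on $\mathcal D_d$, define
$$\gamma_{m,m'}(L)=\inf\Big\{\sqrt{[P]_m[P']_{m'}}\ :\ |L(a,b)|^2\le P(a)P'(b)\ \text{ for all }a,b\in\mathcal D_d\Big\}.$$

**Lemma 4.** *We have $|L(a,b)|\le\gamma_{m,m'}(L)\|a\|_{(m)}\|b\|_{(m')}$. Moreover, $\gamma_{m,m'}$ is subadditive, and*
$$\gamma_{m,m'}(L_1\otimes L_2)\le\gamma_{m,m'}(L_1)\,\gamma_{m,m'}(L_2).$$

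*Proof.* The first claim is immediate. For the others, let $(P_i,P_i')$ dominate $L_i$, rescaled so that $[P_i]_m=[P'_i]_{m'}$. By Cauchy–Schwarz, $(P_1+P_2,P_1'+P_2')$ dominates $L_1+L_2$.

The pair $(P_1\otimes P_2,P_1'\otimes P_2')$ dominates $L_1\otimes L_2$, because a tensor product of Hilbert space contractions is a contraction. It remains to show that $[P_1\otimes P_2]_m\le[P_1]_m[P_2]_m$.

Write a vector function as a finite sum $a=\sum_le_l\otimes g_l$, where the $e_l$ are scalar, $P_1$-orthogonal, and satisfy $P_1(e_l)\in\{0,1\}$. Let $g$ be the vector formed by those $g_l$ with $P_1(e_l)=1$. Then $(P_1\otimes P_2)(a)=P_2(g)\le[P_2]_m\|g\|_{(m)}^2$. When all $\beta_k\le m$, we also have
$$|\partial^\beta g(y)|^2=P_1\big(\partial_y^\beta a(\cdot,y)\big)\le[P_1]_m\|a\|_{(m)}^2.\qquad\square$$

Consequently, for finite $m,m'\ge1$,
$$\mathcal C_{m,m'}\le\prod_j\gamma_{m,m'}(\Lambda_{t_j/2})^2.\tag{2.5}$$
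In Sections 3–6 we write $t=2\tau$. Bilinear identities and inequalities concern scalar functions. **Bounds on the dominating Hermitian forms are always proved for vector functions.**

## 3. The upper bounds in Theorem 2(a)

Define
$$\mathcal Hg(v)=\int_0^1g(\lambda v)\,d\lambda,\qquad Qb(v)=\frac{b(v)-b(0)}v=\mathcal H(b')(v).$$
Minkowski's inequality gives $\|\mathcal Hg\|\le2\|g\|$. Also $(\mathcal Hg)'=(g-\mathcal Hg)/v$.

Put $E(a,b)=a(0)b(0)$ and $R=\Lambda-E$. For smooth $a,b\in H^1$,
$$R(a,b)=i\tau\Lambda(a',Qb)=i\tau\Lambda(Qa,b').\tag{3.1}$$
Indeed, for Schwartz $a$, substitute $b=b(0)+vQb$ in $\Lambda(a,b)=\frac1{2\pi}\int\check a(\beta)b(\tau\beta)\,d\beta$. This gives the first equality, which extends by continuity in $a\in H^1$. The second follows by symmetry.

Use the first equality $k-1$ times and then the second once. Since $Q^pb(0)=b^{(p)}(0)/p!$, we obtain, for $a,b\in\mathcal D_1$,
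$$\Lambda(a,b)=\sum_{p<k}\frac{(i\tau)^p}{p!}a^{(p)}(0)b^{(p)}(0)+(i\tau)^k\Lambda\big(Q(a^{(k-1)}),(Q^{k-1}b)'\big).\tag{3.2}$$

We need three estimates:
$$\|Qb\|^2\le8\|b\|_{(1)}^2,\qquad\|(Qb)'\|^2\le4\|b\|_{(2)}^2,\qquad\|(Q^3b)'\|^2\le\tfrac2{81}\|b\|_{(4)}^2.\tag{3.3}$$
Normalize the norm on the right to $1$, and use $\int_{\mathbb R}\min(\alpha,\beta/|v|)^2dv=4\alpha\beta$. The first two estimates follow from $|Qb|\le\min(1,2/|v|)$ and $|(Qb)'|\le\min(\frac12,2/|v|)$. For the third,
$$(Q^3b)'(v)=\int_0^1\tfrac12\lambda(1-\lambda)^2\,b^{(4)}(\lambda v)\,d\lambda .$$
The weight has integral $\frac1{24}$, vanishes at both endpoints, and has total variation $\frac4{27}$. A direct bound and an integration by parts give $|(Q^3b)'|\le\min(\frac1{24},\frac4{27|v|})$, which proves (3.3).

Cauchy–Schwarz in the definition of $\Lambda$ gives
$$|\Lambda(f,G)|^2\le W(f)\|G\|_{H^1}^2,\qquad W(f)=\frac1{2\pi}\int\frac{|f(\tau\beta)|^2}{1+\beta^2}\,d\beta\le\tfrac12\|f\|_\infty^2.\tag{3.4}$$
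Combining (3.1), (3.3) and (3.4), we get
$$\gamma_{1,2}(R)=\gamma_{2,1}(R)\le\sqrt6\,\tau.\tag{3.5}$$

For large $\tau$, average (2.2) over the four choices of signs and apply (2.1). With $u_\varepsilon=a/(s+i\varepsilon\tau)$, Cauchy–Schwarz and the parallelogram law give
$$|\Lambda(a,b)|^2\le\frac{\tau^3}{2\pi}\Big(\frac12\sum_\varepsilon\|u_\varepsilon\|_{H^1}^2\Big)\int\frac{|b|^2+|b'|^2}{v^2+\tau^2}\,dv .$$
If $\|a\|_{(1)},\|b\|_{(1)}\le1$, the last integral is at most $2\pi/\tau$, and
$$\|u_\varepsilon\|^2\le\frac\pi\tau,\qquad\|u_\varepsilon'\|^2\le\frac\pi\tau\Big(1+\frac1{\sqrt2\,\tau}\Big)^2.$$
Hence
$$\gamma_{1,1}(\Lambda)^2\le\pi\big(t+\sqrt2+1/t\big).\tag{3.6}$$
For $t\le2$, (3.5) gives $\gamma_{1,2}(\Lambda)^2\le1+\sqrt6\,t+\frac32t^2\le 1+6t$. For $t\ge2$, the right side of (3.6) is at most $1+6t$. Therefore
$$\gamma_{1,2}(\Lambda)^2\le1+6t\qquad\text{for all }t>0.\tag{3.7}$$

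Finally, (3.2) with $k=2$, (2.1) and (3.3) give $\gamma_{2,2}(\Lambda)\le1+\tau+\frac4{\sqrt\pi}\tau^{3/2}$. The square of this is at most $\exp(t+2t^{3/2})$. By (2.5), both upper bounds in Theorem 2(a) follow. $\square$

## 4. The upper bound in Theorem 1

**Proposition 5.** *If $0<\tau\le\frac12$, then $\gamma_{4,4}(\Lambda_\tau)\le\sqrt{1+2\tau}$.*

Estimating (3.2) term by term gives $1+\tau+\tau^2/2+\cdots$, whereas we need $1+\tau-\tau^2/2+\cdots$. The gain comes from using the bound $|a|\le1$ at two points away from the origin.

*Proof.* Write $a_p=a^{(p)}(0)$ and $b_p=b^{(p)}(0)$. By (3.2) with $k=4$, we have $\Lambda=L+L'$, where
$$L(a,b)=\Big(a_0b_0-\frac{\tau^2}2a_2b_2\Big)+i\tau\Big(a_1b_1-\frac{\tau^2}6a_3b_3\Big).$$
By (2.1) and (3.3),
$$\gamma_{4,4}(L')\le\frac{4\tau^{7/2}}{9\sqrt{2\pi}}\le\frac{2\tau^3}{9\sqrt\pi}\le0.13\,\tau^3.\tag{4.1}$$

*Step 1: a form dominating $L$.* For $\kappa>0$, real $d$, and $D\ge\sqrt{1+d^2/\kappa}$, we have
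$$|x_0y_0-\kappa x_1y_1|^2\le q(x)q(y),\qquad q(x)=D\big(|x_0|^2+\kappa|x_1|^2\big)+2d\operatorname{Re}(x_0\bar x_1).\tag{4.2}$$
To prove this, rescale to $\kappa=1$. The form $x_0y_0-x_1y_1$ is invariant under
$$(x_0,x_1)\mapsto(x_0\cosh\phi+x_1\sinh\phi,\ x_0\sinh\phi+x_1\cosh\phi).$$
Apply Cauchy–Schwarz after this substitution, with $\sinh2\phi=d$.

Now set
$$D=\sqrt{1+2\tau^2},\qquad D'=1+\frac{4\tau^4}{3D^2}.$$
Apply (4.2) to the first bracket of $L$ with parameters $(\frac{\tau^2}2,\tau^2,D)$, and to the second with $(\frac{\tau^2}6,\frac{2\tau^3}{3D},D')$. We obtain $|L(a,b)|^2\le P(a)P(b)$, where
$$P(a)=D\Big(|a_0|^2+\frac{\tau^2}2|a_2|^2\Big)+2\tau^2\operatorname{Re}\langle a_0,a_2\rangle+\tau D'\Big(|a_1|^2+\frac{\tau^2}6|a_3|^2\Big)+\frac{4\tau^4}{3D}\operatorname{Re}\langle a_1,a_3\rangle .$$

*Step 2: the size of $P$.* Let $a$ be a vector function with $\|a\|_{(4)}\le1$, and put $r^2=2\tau^2/D$. At $\pm r$, the cubic Taylor polynomial of $a$ has norm at most $1+r^4/24$. The parallelogram law gives
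$$\Phi:=\Big|a_0+\frac{r^2}2a_2\Big|^2+r^2\Big|a_1+\frac{r^2}6a_3\Big|^2\le\Big(1+\frac{\tau^4}{6D^2}\Big)^2 .$$
Expanding $\Phi$ and using $D^2-2\tau^2=1$, we find
$$P(a)=D\Phi+\frac{\tau^2}{2D}|a_2|^2+(\tau D'-2\tau^2)|a_1|^2+\Big(\frac{\tau^3}6-\frac{2\tau^6(1-\tau)}{9D^2}\Big)|a_3|^2 .\tag{4.3}$$

Put $x=\tau^2\le\frac14$. The first two terms of (4.3) total at most
$$\frac1D\Big(1+\frac52x+\frac{x^2}3+\frac{x^4}{36D^2}\Big)\le\frac{1+2.5x+0.34x^2}{\sqrt{1+2x}}\le1+1.5x-0.45x^2 .$$
The last inequality follows from the exact identity
$$(1+2x)(1+1.5x-0.45x^2)^2-(1+2.5x+0.34x^2)^2=x^2\big(0.42-0.35x-2.6131x^2+0.405x^3\big),$$
whose last bracket exceeds $0.42-0.09-0.17>0$.

Since $\tau\le\frac12$, the coefficient of $|a_1|^2$ in (4.3) is nonnegative. Since $\tau/D^2\le\frac13$, it is at most $\tau-2\tau^2+\frac49\tau^4$. The last term of (4.3) is at most $\tau^3/6$. As $\frac49<0.45$, we conclude that
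$$[P]_4\le1+\tau-\frac{\tau^2}2+\frac{\tau^3}6 .$$

*Step 3: conclusion.* Adding (4.1) gives $\gamma_{4,4}(\Lambda)\le1+\tau-\frac12\tau^2+0.3\tau^3$. The square of the right side equals
$$1+2\tau-\tau^3\big(0.4-0.85\tau+0.3\tau^2-0.09\tau^3\big).$$
The bracket decreases on $[0,\frac12]$ and equals $0.03875>0$ at $\frac12$. $\square$

With (2.5), this proves $\mathcal C_{4,4}\le\prod_j(1+t_j)$.

## 5. Proof of Theorem 2(b)

For $f,g\in L^2$ put
$$\Gamma(f,g)=\Lambda_\tau(f,\mathcal Hg)=\int_0^1\Lambda_{\lambda\tau}(f,g)\,d\lambda .$$
The second expression shows that $\Gamma$ is symmetric. By (3.1), $R(a,b)=i\tau\Gamma(a',b')$.

**Lemma 6.** *If $f,g$ are bounded and compactly supported in $\mathbb R\setminus\{0\}$, then*
$$|\Gamma(f,g)|^2\le\frac1{\pi^2}\int\frac{|f(s)|^2}{|s|}\,ds\int\frac{|g(v)|^2}{|v|}\,dv .$$

*Proof.* Let $G=\mathcal Hg$. Cauchy–Schwarz and Plancherel give
$$|\Gamma(f,g)|^2\le\frac I{4\pi^2}\int\frac{|f|^2}{|s|}\,ds,\qquad I=\int|\beta|\,|\check G|^2d\beta=\iint\frac{|G(x)-G(y)|^2}{(x-y)^2}\,dx\,dy .$$
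Put $G_\pm(u)=G(\pm e^u)$. These functions lie in $H^1(\mathbb R)$, and $g(\pm e^u)=G_\pm+G_\pm'$. With $S=|\check G_+|^2+|\check G_-|^2$, it follows that
$$\int\frac{|g|^2}{|v|}\,dv=\frac1{2\pi}\int(1+\omega^2)S(\omega)\,d\omega .$$
In the same coordinates,
$$I=\sum_\pm\iint\frac{|G_\pm(u+w)-G_\pm(u)|^2}{4\sinh^2(w/2)}\,du\,dw+2\iint\frac{|G_+(u+w)-G_-(u)|^2}{4\cosh^2(w/2)}\,du\,dw .$$
We use the classical integrals
$$\int_{\mathbb R}\frac{1-\cos\omega w}{4\sinh^2(w/2)}\,dw=\pi\omega\coth\pi\omega-1,\qquad\int_{\mathbb R}\frac{e^{i\omega w}}{4\cosh^2(w/2)}\,dw=\frac{\pi\omega}{\sinh\pi\omega}.$$
They give
$$I=\frac1{2\pi}\int\Big(2\pi\omega\coth(\pi\omega)\,S-\frac{4\pi\omega}{\sinh\pi\omega}\operatorname{Re}\big(\check G_+\overline{\check G_-}\big)\Big)d\omega\le\frac1{2\pi}\int2\pi\omega\coth\frac{\pi\omega}2\;S\,d\omega .$$
Since $y\coth y\le1+y^2/3$ and $\pi^2<12$, the last multiplier is at most $4(1+\omega^2)$. $\square$

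**Upper bound.** Let $\tau\le\frac12$. Split $f=a'$ as $f_0+f_1+f_2$ by restricting it to $|s|<\tau$, to $\tau\le|s|\le1$, and to $|s|>1$. Split $g=b'$ in the same way. Then
$$\Gamma(f,g)=\Gamma(f_1,g_1)+\Gamma(f_0,g)+\Gamma(f-f_0,g_0)+\Gamma(f_2,g-g_0)+\Gamma(f_1,g_2).$$
If $\|a\|_{(1)}\le1$, then $\|f_0\|^2\le2\tau$ and $\|\mathcal Hf\|=\|Qa\|\le\sqrt8$. Hence $\|\mathcal H(f-f_0)\|$ and $\|\mathcal Hf_2\|$ are at most $C$. The function $(\mathcal Hf_2)'$ vanishes on $(-1,1)$ and is bounded by $2/|s|$, so $\|\mathcal Hf_2\|_{H^1}\le C$. The same bounds hold for $g$.

Regard the five terms as bilinear forms in $(a,b)$, and use the symmetry of $\Gamma$. The first has $\gamma_{1,1}\le\frac2\pi\log\frac1\tau$ by Lemma 6. The second and third have $\gamma_{1,1}\le C$ by (2.1). The last two have $\gamma_{1,1}\le C$ by (3.4). Thus
$$\gamma_{1,1}(\Lambda)\le1+\frac2\pi\tau\log\frac1\tau+C\tau,$$
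and (2.5) gives the upper bound.

**Lower bound.** Let $a(s)=e^{-p|s|}$ with $\operatorname{Re}p>0$, and put $z=p^2\tau$. For real $p$,
$$\Lambda(a,a)=\frac2\pi\int_0^\infty\frac{e^{-zu}}{1+u^2}\,du=\frac2\pi\int_0^\infty\frac{\sin v}{v+z}\,dv=1-\frac{2z}\pi\int_0^\infty\frac{\sin v}{v(v+z)}\,dv .$$
By analytic continuation, the first and last expressions agree for all $\operatorname{Re}p>0$.

Take $|p|=1$. The part of the last integral over $[1,\infty)$ is $O(1)$. On $[0,1]$, replacing the entire function $\frac{\sin v}v$ by its value at $v=-z$ changes the integral by $O(1)$. The integral therefore equals
$$\frac{\sin z}z\big(\log(1+z)-\log z\big)+O(1)=\log\frac1\tau+O(1),$$
uniformly in $\arg p$.

Mollifications of $a$ have $\|\cdot\|_{(1)}\le1$ and converge to $a$ in $L^2$. Letting $p\to i$, so that $z\to-\tau$, we get
$$\sup_{\|a\|_{(1)},\|b\|_{(1)}\le1}|\Lambda(a,b)|\ge1+\frac2\pi\tau\log\frac1\tau-C\tau .$$
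Constant functions show that this supremum is also at least $1$. Since $\tau^2\log^2\tau=O(\tau)$, its logarithm is at least $\frac2\pi\tau\log\frac1\tau-C\tau$, with a larger $C$. Taking tensor products in (2.4) completes the proof. $\square$

## 6. The inclusions in Theorem 3

For a bilinear form $L$ on $\mathcal D_1$, write $L^{p,q}(a,b)=L(a^{(p)},b^{(q)})$. Differentiating (2.4) gives
$$(2\rho)^{-\alpha}(2\delta)^{-\beta}\,\partial_x^\alpha\partial_\xi^\beta(A\#_hB)(X)=\Big(\bigotimes_jL_{\alpha_j,\beta_j}\Big)(a,b),$$
where the $j$th factor is taken with $\tau=\tau_j$, and
$$L_{k,l}=2^{-k-l}\sum_{p\le k,\ q\le l}(-1)^{k-p}\binom kp\binom lq\,\Lambda^{p,q}\otimes\Lambda^{l-q,k-p}.\tag{6.1}$$
The absolute values of the coefficients sum to $1$, and $\gamma_{m,m}(\Lambda^{p,q})\le\gamma_{m-p,m-q}(\Lambda)$. So Lemma 4 and Proposition 5 prove (iii).

Put $\mu=m-1$. In the same way, (3.7) gives $\gamma_{m,m}(L_{k,l})\le1+6t$ whenever $k,l\le\mu$ and $(k,l)\ne(\mu,\mu)$. This proves (ii). For (i), it remains to show that
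$$\gamma_{m,m}(L_{\mu,\mu})\le1+Ct.\tag{6.2}$$

Using $\gamma_{1,1}(\Lambda)$ directly would introduce the logarithm of Theorem 2(b). The next lemma shows that the critical term can be large only when neighbouring terms of (6.1) fall below their maximum.

**Lemma 7.** *There is an absolute $\tau_0\in(0,1]$ such that, for $\tau\le\tau_0$, there is a nonnegative Hermitian form $P_*$ on $\mathcal D_1$ with $|R(a',b')|^2\le P_*(a)P_*(b)$ and*
$$P_*(a)\le C\tau+\tfrac12\Delta,\qquad\Delta:=2-|a(0)|^2-|a'(0)|^2,$$
*for every vector function with $\|a\|_{(2)}\le1$.*

*Proof.* Let $\|a\|_{(2)}\le1$. Put $u=a+a''$ and $e=|a|^2+|a'|^2$. Since $e'=2\operatorname{Re}\langle a',u\rangle$, we have $2-e(s)\le\Delta+2\big|\int_0^s|u|\big|$. Also
$$|u|^2=(|a|^2)''+|a|^2+|a''|^2-2|a'|^2\le(|a|^2)''+2(2-e).$$
For $0<r\le2$, integrate this over $[-r,r]$ against $w(s)=r-|s|$. Note that
$$\int w\,(|a|^2)''=|a(r)|^2+|a(-r)|^2-2|a(0)|^2\le2\Delta .$$
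For $J(r)=\int_{-r}^r w|u|^2$, we obtain
$$J(r)\le2\Delta+2r^2\Delta+2\int_{-r}^r w^2|u|\le10\Delta+\tfrac12J(r)+r^4 .$$
Consequently,
$$\int_{-r}^r|u|^2\le\frac{J(2r)}r\le\frac{20\Delta}r+32r^3\qquad(0<r\le1).\tag{6.3}$$

Let $\tau\le1$ and $r=\tau^{1/4}$. Split $a''=f_1+f_2$, linearly in $a$, with
$$f_1=u\,1_{|s|\le r},\qquad f_2=-a+u\,1_{|s|>r}.$$
By (6.3), $\tau^{-1/2}\|f_1\|^2\le C(1+\Delta\tau^{-3/4})$.

Next write $f_2=-a(0)+s\phi$, where $\phi=-Qa+u\,1_{|s|>r}/s$. Sum (6.3) over dyadic annuli in $r<|s|\le1$, and use $|u|\le2$ for $|s|>1$. With (3.3), this gives $\|\phi\|^2\le C(1+\Delta r^{-3})$. Since
$$(\mathcal Hf_2)'(s)=\phi(s)-\int_0^1\lambda\,\phi(\lambda s)\,d\lambda,$$
we have $\|(\mathcal Hf_2)'\|\le\frac53\|\phi\|$. Also $\|\mathcal Hf_2\|\le\|Q(a')\|+2\|f_1\|\le C$. Hence
$$\|\mathcal Hf_2\|_{H^1}^2\le C(1+\Delta\tau^{-3/4}).$$

Split $b''=g_1+g_2$ likewise. Then
$$R(a',b')=i\tau\big(\Gamma(f_1,g_1)+\Gamma(f_2,b'')+\Gamma(f_1,g_2)\big).$$
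Apply (2.1) to the first term and (3.4) to the other two. By Cauchy–Schwarz, we may take
$$P_*(a)=\tau\Big(\tau^{-1/2}\|f_1\|^2+\|\mathcal Hf_2\|_{H^1}^2+W(f_1)+W(a'')\Big).$$
This is at most $C\tau+C\tau^{1/4}\Delta$. Choose $\tau_0$ so that $C\tau_0^{1/4}\le\frac12$. $\square$

*Proof of (6.2).* For $\tau\ge\tau_0$, (3.6) gives $\gamma_{m,m}(L_{\mu,\mu})\le\gamma_{1,1}(\Lambda)^2\le Ct$.

Let $\tau<\tau_0$, and substitute $\Lambda=E+R$ in (6.1). We have $\gamma_{m,m}(E^{p,q})\le1$. By (3.5), $\gamma_{m,m}(R^{p,q})\le\sqrt6\,\tau$ unless $p=q=\mu$. By Lemma 7, $\gamma_{m,m}(R^{\mu,\mu})\le C$.

Since $\mu\ge1$, no product in (6.1) has two factors with indices $(\mu,\mu)$. So, up to a form with $\gamma_{m,m}\le C\tau$, the form $L_{\mu,\mu}$ equals
$$L_0=\sum_{p,q\le\mu}\pm w_{pq}\,E^{p,q}\otimes E^{\mu-q,\mu-p}\ \pm\ w_0\,R^{\mu,\mu}\otimes E\ \pm\ w_0\,E\otimes R^{\mu,\mu}.$$
Here $w_{pq}=4^{-\mu}\binom\mu p\binom\mu q\ge w_0:=4^{-\mu}$. By Cauchy–Schwarz and the symmetry of the binomial coefficients, $|L_0(a,b)|^2\le P(a)P(b)$, where
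$$P(a)=\sum_{p,q}w_{pq}|\partial_1^p\partial_2^qa(0)|^2+w_0P_*\big(\partial_1^{\mu-1}a(\cdot,0)\big)+w_0P_*\big(\partial_2^{\mu-1}a(0,\cdot)\big).$$
Suppose $\|a\|_{(m)}\le1$, and put $d_{p,q}=1-|\partial_1^p\partial_2^qa(0)|^2\ge0$. Lemma 7 gives
$$P(a)\le1-\sum_{p,q}w_{pq}d_{p,q}+\frac{w_0}2\big(d_{\mu-1,0}+d_{\mu,0}+d_{0,\mu-1}+d_{0,\mu}\big)+C\tau .$$
Each $d_{p,q}$ occurs at most twice in the bracket, so $P(a)\le1+C\tau$. This proves (6.2), with $C$ independent of $m$, and hence (i). $\square$

**Corollary 8.** *Let $N\ge1$, $m\ge N+2$, and let $A,B$ be as in Theorem 3. Let $r_N$ be $A\#_hB$ minus the terms of order less than $N$ in its Moyal expansion. Then, for all $h>0$,*
$$r_N\in S_{m-N-1}\big(M_{K_*}T^N/N!,\ 2\rho,\ 2\delta\big).$$

The corresponding class in [1, Theorem 1.3] is $S_{m-N-6}$.

*Proof.* For symbols in $\mathcal D_{2n}$, Taylor's formula in $h$ reads [1, Proposition 5.1]
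$$r_N=\frac{Nh^N}{(2i)^N}\sum_{|\alpha|+|\beta|=N}\frac{(-1)^{|\beta|}}{\alpha!\beta!}\int_0^1(1-\lambda)^{N-1}(\partial_x^\beta\partial_\xi^\alpha A)\#_{\lambda h}(\partial_x^\alpha\partial_\xi^\beta B)\,d\lambda .$$
Apply Theorem 3(i) to each term and use
$$\sum_{|\alpha|+|\beta|=N}\frac{\prod_jt_j^{\alpha_j+\beta_j}}{\alpha!\beta!}=\frac{(2T)^N}{N!}.$$
The general case follows by the approximation of Section 2.1. $\square$

## 7. The remaining lower bounds

### 7.1. The lower bound in Theorem 1

*Step 1: random signs.* Let $\boldsymbol\theta\in(0,1]^d$. For $S\subset\{1,\dots,d\}$ put
$$\phi_S(s)=\prod_{l\in S}\sin s_l\prod_{l\notin S}\cos s_l,\qquad\text{so that }\sum_S\phi_S^2=1 .$$
By (2.3), $\Lambda_\theta(\cos,\cos)=\cos\theta$, $\Lambda_\theta(\sin,\sin)=i\sin\theta$ and $\Lambda_\theta(\cos,\sin)=0$. For any signs $\epsilon_S$, the functions
$$F=\sum_S\epsilon_S\phi_S,\qquad G=\sum_S\epsilon_S(-i)^{|S|}\phi_S$$
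therefore satisfy
$$\Lambda_{\boldsymbol\theta}(F,G)=\prod_{l=1}^d(\cos\theta_l+\sin\theta_l).\tag{7.1}$$

Let $f$ be one of $F$, $\operatorname{Re}G$, $\operatorname{Im}G$. Differentiating $f$ in $s_l$ translates it by $\pi/2$ in that variable, so $\|f\|_{(\infty)}=\|f\|_\infty$. Every point of the torus is within $\ell^1$ distance $\pi/7<\frac12$ of the grid of mesh $2\pi/(7d)$. Hence $\|f\|_\infty$ is at most twice the maximum of $|f|$ over these $(7d)^d$ points.

Choose the signs independently and uniformly. Hoeffding's inequality gives $\mathbb P(|f(s)|>\lambda)\le2e^{-\lambda^2/2}$ at each point. Take $\lambda^2=2\log(7(7d)^d)$. A union bound over the grid and the three functions gives failure probability at most $6/7$. So some choice of signs satisfies
$$\|F\|_{(\infty)}\|G\|_{(\infty)}\le Cd\log(7d).\tag{7.2}$$

*Step 2: removing the dependence on $n$.* The $2n$ parameters in (2.4) are at most $\frac12$ and have sum $T$. Put $\eta=1/(2+2T)$. Make each parameter that is at least $\eta$ a group by itself. Collect the others greedily into groups with sums in $[\eta,2\eta)$, and at most one group with a smaller sum.

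This gives $d\le T/\eta+1\le2(1+T)^2$ groups, with sums $\theta_1,\dots,\theta_d\le1$. Define $a,b$ on $\mathbb R^{2n}$ by replacing the $l$th variable of $F,G$ with the sum of the variables in the $l$th group. The norms $\|\cdot\|_{(\infty)}$ are unchanged. By (2.3), applied to exponentials, the right side of (2.4) equals $\Lambda_{\boldsymbol\theta}(F,G)$.

Let $\varphi(\theta)=\log(\cos\theta+\sin\theta)=\frac12\log(1+\sin2\theta)$. On $[0,1]$ we have $-2\le\varphi''\le0$, so $\theta-\theta^2\le\varphi(\theta)\le\theta$. For a group with more than one element, $\varphi(\theta_l)$ is therefore at least the sum of $\varphi$ over its elements, minus $2\eta\theta_l$. Summing over the groups,
$$\sum_l\varphi(\theta_l)\ge2\sum_j\varphi(t_j/2)-2\eta T\ge\sum_j\log(1+\sin t_j)-1 .$$
Since $d\log(7d)\le C(1+T)^3$, (7.1) and (7.2) complete the proof of Theorem 1. $\square$

### 7.2. Large parameters and the necessity of one derivative

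For $\ell$ a power of two, the Rudin–Shapiro construction [10] gives signs $\epsilon_k$ with $\big|\sum_{k<\ell}\epsilon_ke^{iks}\big|\le\sqrt{2\ell}$ for all real $s$.

Let $\psi(v)=\big(\frac{\sin(v/2)}{v/2}\big)^2$. This function is nonnegative, has spectrum in $[-1,1]$, and satisfies $\sum_{k\in\mathbb Z}\psi(v+2\pi k)=1$. For an integer $k_0\ge0$, put
$$f(s)=\frac1{\sqrt{2\ell}}\sum_{k=0}^{\ell-1}\epsilon_ke^{2\pi i(k_0+k)s/\tau},\qquad b(v)=\sum_{k=0}^{\ell-1}\epsilon_k\,\psi\big(v+2\pi(k_0+k)\big).$$
Then $|f|\le1$, and $\|b\|_{(\infty)}\le1$ by Bernstein's inequality. By (2.3),
$$\Lambda_\tau(f,b)=\sqrt{\ell/2}.$$

*Theorem 2(c).* Use $(f,b)$ in one pair of variables in (2.4), use constants in the others, and let $\ell\to\infty$.

*The lower bound in Theorem 2(a).* Take $k_0=0$, and let $\ell$ be the largest power of two not exceeding $1+\tau/(2\pi)$. Then $f$ has spectrum in $[0,1]$, so $\|f\|_{(\infty)}\le1$. Moreover $\Lambda_\tau(f,b)^2=\ell/2\ge t/(16\pi)$, where $t=2\tau$. In each factor of (2.4), use this pair or the constant pair, whichever gives more.

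*The last assertion of Theorem 3.* Take $\tau=\tau_1$, and let $a$ be the termwise $m$-fold primitive of $f$. Given $\ell$, choose $k_0$ so large that $\|a\|_{(m)}\le1$. For $A=Ma(\rho_1x_1)$ and $B=M'b(\delta_1\xi_1)$,
$$\partial_{x_1}^m(A\#_hB)(0)=MM'\rho_1^m\sqrt{\ell/2},$$
which is unbounded as $\ell\to\infty$. $\square$
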